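# The Gaussian Kicked Rotor at all momenta: an all-order map and the edge of the chaotic zone

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kick of finite duration acts differently on slow and fast particles. Berkheim, Levy and Tannor described Gaussian kicks of strength $K$ and width $\sigma$ by maps in which the angle is frozen during the pulse. The customary refinement replaces $K$ by $Ke^{-\sigma^2p^2/2}$. We construct maps of arbitrary order, with errors bounded uniformly in momentum. For $\sigma\to0$ and $1\le K\le\sigma^{-a}$, with any $a<1$, we find the effective kick strength $\kappa(p)$ in closed form as a sum over all odd orders. We prove that the first invariant circle occurs where $\kappa$ lies between $0.9716$ and $63/64$, up to a vanishing error. The customary rule locates this circle correctly for $K\le\sigma^{-3/4}$. It fails for $K=\sigma^{-a}$ with $a>3/4$: the orders $3,5,7,\dots$ take over in turn at $a=3/4,\,7/8,\,11/12,\dots$

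## I. Introduction

Whether a periodically forced particle can keep gaining momentum depends on the invariant circles that wind around its phase cylinder. We call such circles *barriers*. The basic example is the rotor subjected to instantaneous kicks of strength $k$, which is governed by the Standard Map

$$S_k:\qquad y'=y+k\sin\xi,\qquad \xi'=\xi+y'. \tag{1}$$

Numerically, its last barrier disappears at $k\approx0.971635$ [1,2].

Real kicks have a duration. Berkheim, Levy and Tannor [3] studied the Gaussian Kicked Rotor (GKR),

$$H=\frac{p^2}{2}+K\cos\theta\sum_{j\in\mathbb Z}g(t-j),\qquad g(t)=\frac{e^{-t^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}. \tag{2}$$

By freezing the angle during each pulse, they obtained a family of maps labeled by the shift $\Delta$ of the sampling time. They checked these maps numerically and reported a critical width above which periodicity in momentum is lost. They also asked whether the width can change the transition to chaos qualitatively.

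The most detailed answer known to us comes from work on pulsed molecules and cold atoms [4–6]. There, $K$ is multiplied by the Fourier transform of the pulse, and momentum diffusion stops where the product becomes small. For eq. (2) the rule reads $K_{\rm eff}=Ke^{-\sigma^2p^2/2}$. It is a first-order rule, as is the Melnikov estimate used in a recent study of finite pulses [7]. KAM theory is known to confine fast particles in periodic potentials [8], but that result does not locate the first barrier.

This paper replaces the frozen-angle maps by maps of every order, with proved errors (Theorem 1). It then determines the effective kick to all orders (Theorem 2) and locates the first barrier (Theorem 3). The first-order rule turns out to be only the first of infinitely many regimes. Higher orders are also known to dominate for Gaussian pulses in a different problem, assisted pair production [9].

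## II. Theory and formulations

### A. Maps of arbitrary order

*Equations of motion.* Let $H=\mathbf p^2/2+V(\mathbf x)F(t)$, where $F\ge0$ has period one and unit area per period. Assume that $|\nabla V|\le B_1$ and that $\nabla V$ has Lipschitz constant $B_2$. Let $h$ equal $F$ on $[-\frac12,\frac12]$ and vanish elsewhere, and define the width $w$ by $w^2=\int t^2h\,dt$.

We label an orbit by its incoming free flight, $\mathbf x(-\frac12)=\xi-\eta/2$ and $\mathbf p(-\frac12)=\eta$. For $|\Delta|\le\frac12$, Hamilton's equations give

$$\begin{aligned}\mathbf x(\Delta)&=\xi+\eta\Delta-\int_{-\infty}^{\Delta}(\Delta-t)\,h(t)\nabla V(\mathbf x(t))\,dt,\\ \mathbf p(\Delta)&=\eta-\int_{-\infty}^{\Delta}h(t)\nabla V(\mathbf x(t))\,dt.\end{aligned} \tag{3}$$

*Mapping.* The labels for the next pulse are exactly

$$M:\qquad \eta'=\eta+J,\qquad \xi'=\xi+\eta'-L, \tag{4}$$

where

$$J=-\int h\,\nabla V(\mathbf x)\,dt,\qquad L=-\int t\,h\,\nabla V(\mathbf x)\,dt. \tag{5}$$

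Write $C_\Delta$ for the map $(\xi,\eta)\mapsto(\mathbf x(\Delta),\mathbf p(\Delta))$. The exact stroboscopic map at shift $\Delta$ is $M_\Delta=C_\Delta MC_\Delta^{-1}$.

*Accuracy.* Start from $\mathbf x^{[0]}(t)=\xi+\eta t$. Define the quantities of order $N\ge1$ by inserting $\mathbf x^{[N-1]}$ in the right-hand sides of eqs. (3) and (5).

**Theorem 1.** *Let $q=2wB_2$. For all $\xi,\eta$, all $|\Delta|\le\frac12$ and all $N\ge1$,*

$$|\mathbf x-\mathbf x^{[N]}|\le B_1q^N(|\Delta|+w),\qquad |\mathbf p-\mathbf p^{[N]}|\le B_1q^N,$$
$$|J-J^{[N]}|\le B_1q^N,\qquad |L-L^{[N]}|\le B_1q^Nw.$$

*Proof.* Put $e_N=\sup_t|\mathbf x-\mathbf x^{[N]}|/(|t|+w)$. Since $\int|t|h\,dt\le w$, eq. (3) gives $e_0\le B_1$. Moreover,

$$\int(|t|+w)h\,dt\le2w,\qquad \int|t|(|t|+w)h\,dt\le2w^2.$$

The Lipschitz bound and $|\Delta-t|\le|\Delta|+|t|$ therefore give $e_N\le qe_{N-1}$. The same two integrals bound the errors of $\mathbf p$ and $J$ by $qe_{N-1}$, and that of $L$ by $qwe_{N-1}$. ∎

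For $q<1$ the continuous motion is thus reconstructed to any accuracy, at every shift and every momentum.

### B. Effective kick of the GKR

From now on we treat eq. (2), and write

$$\lambda=K\sigma,\qquad u=\sigma\eta,\qquad \Lambda=\ln(1/\sigma).$$

Here $B_1=B_2=K$. The function $h$ is $g$ folded into one period, which moves weight toward $t=0$. Hence $w\le\sigma$ and $q\le2\lambda$.

*First order.* Replace $h$ by $g$, using $\int|h-g|\,dt\le2e^{-1/8\sigma^2}$. The maps with $N=1$ then become

$$\begin{aligned}\theta(\Delta)&\simeq\xi+\eta\Delta+K\,\mathrm{Im}\big[e^{i\xi}(\Delta+i\partial_\eta)A\big],& J&\simeq Ke^{-u^2/2}\sin\xi,\\ p(\Delta)&\simeq\eta+K\,\mathrm{Im}\big[e^{i\xi}A\big],& L&\simeq\lambda ue^{-u^2/2}\cos\xi,\end{aligned} \tag{6}$$

with

$$A(\Delta,\eta)=\int_{-\infty}^\Delta g(t)e^{i\eta t}dt=\frac{e^{-u^2/2}}{2}\left[1+\mathrm{erf}\,\frac{\Delta-i\sigma u}{\sqrt2\,\sigma}\right].$$

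The errors in $p$ and $J$ are at most $2K^2\sigma+2Ke^{-1/8\sigma^2}$.

The maps of Ref. [3] result from setting $\theta=\xi$ during the pulse and $L=0$. Then $M=S_K$, and $C_\Delta$ is the shear $p=\eta+KA(\Delta,0)\sin\xi$. All those maps are conjugate to the Standard Map, so they cannot show any effect of $\sigma$ on the barriers.

*All orders.* Barriers form where the kick has fallen to about one. Once $K\gtrsim\sigma^{-1/2}$, the error bound for eq. (6) is too large to locate them. We therefore define, for odd $n=2r+1$,

$$\boxed{\;\kappa(\eta)=\sum_{n\ \rm odd}\kappa_n,\qquad \kappa_n=C_nK\Big(\frac{\lambda}{1+u^2}\Big)^{n-1}e^{-u^2/2n},\qquad C_n=\frac{1}{\sqrt n\,(r!)^4}\Big(\frac{n^2}{16\sqrt{2\pi}}\Big)^{n-1}.\;} \tag{7}$$

The first term is $K_{\rm eff}$. From $n^r/r!\le\sqrt e\,(2e)^r$ we get $C_n\le e^2$. Hence the series converges for $\lambda<1$, and $\kappa$ decreases strictly to zero as $|\eta|$ grows.

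**Theorem 2.** *Fix $0<a<1$ and $\rho,\mu>0$. As $\sigma\to0$, uniformly in $0<K\le\sigma^{-a}$, in $|\mathrm{Im}\,\xi|\le\rho$ and in all real $\eta$,*

$$J(\xi,\eta)=\kappa(\eta)\big[\sin\xi+O(1/\Lambda)\big]+O(\sigma^\mu). \tag{8}$$

*In addition, $L$, $\partial_\xi L$, $\partial_\eta L$ and $\partial_\eta J$ are $O(\lambda)$. These four bounds also hold for complex $\eta$ with $|\mathrm{Im}\,\eta|\le1/(2\sigma)$.*

The proof is in the Appendix. The mechanism is that order $n$ involves the $n$th power of the pulse, which is narrower than the pulse itself. Its Fourier transform decays only as $e^{-u^2/2n}$, and at large $u$ this outweighs the small factor $\lambda^{n-1}$.

## III. Analysis

### A. Characterization of the exact map

*Local Standard Map.* By Theorem 2, $\partial\xi'/\partial\eta=1+O(\lambda)$, so $M$ is a twist map. It is exact and area-preserving because it is composed of a Hamiltonian flow and shears. It also commutes with $(\xi,\eta)\mapsto(-\xi,-\eta)$. Two further consequences will be used.

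(a) If $\kappa$ is bounded at some point, then it varies by $o(1)$ within any fixed distance of that point. This follows from eq. (8) at $\xi=\pi/2$ and from $\partial_\eta J=O(\lambda)$.

(b) Let $\eta_0\in2\pi\mathbb Z$, with $\kappa(\eta_0)$ bounded. In the coordinates $(\xi,\,y=\eta-\eta_0)$, the map $M$ differs from $S_{\kappa(\eta_0)}$ by $o(1)$, uniformly on any fixed bounded complex domain.

*Periodicity in momentum.* The critical width reported in Ref. [3] cannot be a sharp threshold. In fact, $M_\Delta$ is not $2\pi$-periodic in $p$ for any $\sigma,K>0$.

To see this, note that $p$ changes by at most $K$ in one period. For large $p$, integration by parts gives

$$\int F\sin\theta\,dt=-\frac{F\cos\theta}{p}+\int\cos\theta\,\frac{d}{dt}\Big(\frac Fp\Big)dt=O(1/p).$$

Thus $M_\Delta$ approaches the free rotation as $p\to\infty$, and periodicity would force the two to coincide. But at the fixed point $(0,0)$ the linearized equation $\ddot\delta=KF\delta$ takes $(\delta,\dot\delta)=(1,0)$ to a state with $\dot\delta>0$. The free rotation does not.

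### B. The first barrier

*Known results.* We use three published facts.

1. Birkhoff's theorem [10]. Every barrier of an exact area-preserving twist map is a Lipschitz graph. If no barrier meets the band $|y|\le Y$, then some orbit visits both $y<-Y$ and $y>Y$.
2. MacKay and Percival [11]. $S_k$ has no barrier for $k\ge63/64$.
3. Figueras, Haro and Luque [12]. $S_{0.9716}$ has an analytic golden-mean barrier that satisfies the nondegeneracy hypothesis of their KAM theorem. By that theorem the barrier is *robust*: every real-analytic exact area-preserving map that is close enough to $S_{0.9716}$, on a complex neighborhood of the barrier, has a barrier nearby.

Let $k_+$ be the supremum of the $k$ for which $S_k$ has a barrier, and $k_-$ the corresponding supremum for robust barriers. Then

$$0.9716\le k_-\le k_+\le63/64.$$

*Location.* Let $P$ be the infimum of $|\eta|$ over all points on all barriers of $M$. We call the band $|\eta|<P$ the chaotic zone, although it may contain islands.

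**Theorem 3.** *Fix $0<a<1$. As $\sigma\to0$, uniformly in $1\le K\le\sigma^{-a}$,*

$$k_--o(1)\le\kappa(P)\le k_++o(1). \tag{9}$$

*Every orbit that starts in $|\eta|<P$ stays in $|\eta|\le P+8$ forever. For every $P'<P$, some orbit visits both $\eta<-P'$ and $\eta>P'$.*

*Proof.* We first show that barriers are thin. A barrier is a graph, and $M$ acts on it as an increasing circle homeomorphism. The displacement $\xi'-\xi$ of such a homeomorphism varies by less than $2\pi$. Since $\eta'=\xi'-\xi+L$, the barrier has vertical extent at most $2\pi+O(\lambda)\le7$. In particular, $|J|\le7$ on it.

For the upper bound in eq. (9), fix $k_2>k_+$. Suppose that along a sequence $\sigma\to0$ some barrier contains a point where $\kappa\ge k_2$. Let $\eta_0$ be the multiple of $2\pi$ nearest to the momentum of that point. The barrier then lies in $|y|\le11$.

At the point of the barrier with $\xi=\pi/2$, eq. (8) and $|J|\le7$ show that $\kappa$ is bounded. By (a), we may pass to a subsequence with $\kappa(\eta_0)\to k\ge k_2$.

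The map $S_k$ has no barrier, so one of its finite orbit segments joins $y<-12$ and $y>12$. By (b), $M$ also has such a segment for small $\sigma$. This is impossible, because the barrier divides the cylinder into two invariant parts. Hence $\kappa(P)\le k_2$ for small $\sigma$.

For the lower bound, take $k$ arbitrarily close to $k_-$ such that $S_k$ has a robust barrier. We have $\kappa(0)\ge1>k$. Let $\eta_0$ be the first positive multiple of $2\pi$ at which $\kappa\le k$. By (a), $\kappa(\eta_0)\to k$. By (b) and robustness, $M$ has a barrier within a fixed distance $R$ of $\eta_0$. Therefore $\kappa(P)\ge\kappa(\eta_0+R)=k-o(1)$.

Finally, $e^{-\sigma^2P^2/2}\le\kappa(P)\le63/64+o(1)$, so $P\ge c/\sigma$ for some $c>0$. Choose a barrier with a point in $|\eta|\le P+1$. It lies in $P\le|\eta|\le P+8$, on one side of $\eta=0$. Together with its mirror image it encloses the band $|\eta|<P$. The last assertion of the theorem is fact 1. ∎

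Since $|p(\Delta)-\eta|\le K$ and $K/P=O(\lambda)$, the same boundary applies at every shift $\Delta$, to relative accuracy $O(\lambda)$.

### C. Comparison with the first-order rule

In this subsection $k$ denotes a number between $k_--o(1)$ and $k_++o(1)$.

*Range of validity.* For $1\le K\le\sigma^{-3/4}$,

$$\sigma^2P^2=2\ln(K/k). \tag{10}$$

Indeed, at $\eta=P$ we have $\kappa_1\le1$, so $u^2\ge2\ln K$. For $n\ge3$ this gives

$$\kappa_n\le e^2\left[\frac{\sigma K^{1+1/n}}{1+2\ln K}\right]^{n-1}\le e^2\left[\frac{\sigma K^{4/3}}{1+2\ln K}\right]^{n-1}.$$

The last bracket tends to zero uniformly in this range of $K$. Hence $\kappa_1(P)=\kappa(P)-o(1)$, which is eq. (10).

*The cascade.* Now let $K=\sigma^{-a}$ with $0<a<1$, and put $b=1-a$. Then

$$\boxed{\;\lim_{\sigma\to0}\frac{\sigma^2P^2}{2\ln(1/\sigma)}=\chi(a)\equiv\max_{n\ \rm odd}\,n(1-nb).\;} \tag{11}$$

To prove this, write

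$$\ln\kappa_n=(1-nb)\Lambda-\frac{u^2}{2n}-(n-1)\ln(1+u^2)+\ln C_n. \tag{12}$$

The terms with $nb>1$ sum to $o(1)$. By eq. (9), the finitely many remaining terms are all bounded at $\eta=P$, which gives $\liminf u^2/2\Lambda\ge\chi$. At least one of them is bounded below by a positive constant, which gives $u^2\le2\chi\Lambda+O(1)$. This proves eq. (11).

Orders $n$ and $n+2$ tie in eq. (11) when $b=1/(2n+2)$. The dominant order therefore changes infinitely often:

| Range of $a$ | Dominant order | $\chi(a)$ |
|---|---|---|
| $(0,\,3/4)$ | $1$ | $a$ |
| $(3/4,\,7/8)$ | $3$ | $9a-6$ |
| $(7/8,\,11/12)$ | $5$ | $25a-20$ |
| $\big(1-\frac1{2n-2},\,1-\frac1{2n+2}\big)$ | $n$ | $n^2a-n(n-1)$ |

Inside each range, eqs. (11) and (12) show that all other terms vanish as a power of $\sigma$. Solving eq. (12) for the dominant term then gives

$$\sigma^2P^2=2\chi\Lambda-2n(n-1)\ln(2\chi\Lambda)+2n\ln(C_n/k)+o(1). \tag{13}$$

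The first-order rule would give $\chi=a$ throughout. It is therefore wrong at leading order for every $a>3/4$, even though $\lambda\to0$. At $a=0.9$ the chaotic zone is asymptotically $5/3$ times wider than that rule predicts. Since $\chi\ge1/(4b)-b$, this ratio grows without bound as $a\to1$.

## IV. Conclusion

The frozen-angle maps of Ref. [3] have been replaced by maps whose accuracy is controlled at every momentum and every shift. The exact map has the effective kick (7), and its first barrier lies where that kick reaches the critical range of the Standard Map.

Pulse width therefore does change the transition to chaos qualitatively. For $K\ge1$ the Standard Map has no barrier, whereas narrow Gaussian pulses confine the motion to a zone whose size is given by eqs. (10)–(13). For strong kicks, the edge of that zone is set by an order of perturbation theory that can be arbitrarily high.

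Theorems 2 and 3 are asymptotic. Since $C_3\approx0.029$, the higher orders move the boundary appreciably only for very narrow, strong pulses. The range $K\gtrsim1/\sigma$ is not covered. The small remaining uncertainty in $k$ is inherited from the Standard Map, and disappears if $k_-=k_+$.

## V. Appendix: calculation of the effective kick

Constants below may depend on $a,\rho,\mu$, but not on $\sigma,K,\xi,\eta$. We put $b=1-a$, so that $\lambda\le\sigma^b$.

### A. Reduction to finitely many orders

Set $\tau=t/\sigma$ and $\theta=\xi+u\tau+z(\tau)$. Equation (3) becomes

$$z(\tau)=\lambda\int_{-\infty}^\tau(\tau-s)W(s)\sin\big(\xi+us+z(s)\big)\,ds, \tag{14}$$

with $W(s)=\sigma h(\sigma s)$. Also,

$$\sigma J=\lambda\int W\sin\theta\,d\tau,\qquad L=\lambda\int\tau W\sin\theta\,d\tau.$$

Allow complex parameters with $|\mathrm{Im}\,\xi|\le\rho+1$ and $|\mathrm{Im}\,u|\le1$, and use the norm $\sup|z|/(1+|\tau|)$. On the unit ball, the sine in eq. (14) and its derivative are bounded by $e^{\rho+2+2|s|}$.

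Let $\gamma(s)=e^{-s^2/2}/\sqrt{2\pi}$. Folding moves weight toward the origin, so

$$\int W(1+|s|)^2e^{2|s|}ds\le\int\gamma\,(1+|s|)^2e^{2|s|}ds<\infty.$$

Hence eq. (14) is a contraction of the unit ball for complex $|\lambda|\le\lambda_0(\rho)$, and its solution is analytic in $(\xi,u,\lambda)$. It follows that $\sigma J$ and $L$ are $O(\lambda)$. Cauchy's estimates, with $\partial_\eta=\sigma\partial_u$, give the derivative bounds of Theorem 2.

The integral $\int|W-\gamma|(1+|s|)^2e^{2|s|}ds$ is at most twice the corresponding integral of $\gamma$ over $|s|>1/(2\sigma)$. It is thus smaller than every power of $\sigma$. By the contraction estimate, replacing $W$ by $\gamma$ changes $J$ by $O(\sigma^\mu)$.

Fix $N$ with $bN\ge\mu+1$, so that $K\lambda^N\le\sigma^\mu$. Taylor expansion in $\lambda$, with $W=\gamma$, gives

$$J=K\sum_{n=1}^N\lambda^{n-1}c_n(\xi,u)+O(\sigma^\mu). \tag{15}$$

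### B. The coefficients at large momentum

The function $\psi=iz$ satisfies

$$\psi''=\frac\lambda2\,\gamma(\tau)\sum_{s=\pm1}s\,e^{is(\xi+u\tau)}e^{s\psi},\qquad i\sigma J=\int\psi''d\tau.$$

We expand $e^{s\psi}$ and iterate, organizing the terms by trees as is usual in KAM theory [13].

Let $T$ be a rooted tree with $n$ vertices and ordered children. Each vertex $v$ carries a sign $s_v$ and has $d_v$ children, and $v'$ denotes its parent. Put

$$m=\sum_vs_v,\qquad \varpi_T=\prod_v\frac{s_v^{\,d_v+1}}{d_v!}.$$

Then $ic_n=2^{-n}\sum_T\varpi_Te^{im\xi}I_T$, where

$$I_T=\int\prod_v\gamma(\tau_v)e^{is_vu\tau_v}\prod_{v\ne\rm root}(\tau_{v'}-\tau_v)_+\;d^n\tau.$$

Change variables to the mean $\bar\tau$ of the $\tau_v$ and the differences $y_v=\tau_{v'}-\tau_v$. The Jacobian is one. Let $n_v$ be the number of vertices in the branch rooted at $v$, and $m_v$ the sum of their signs. Then

$$\sum_v\tau_v^2=n\bar\tau^2+Q(y),\qquad \sum_vs_v\tau_v=m\bar\tau-\sum_{v\ne\rm root}\omega_vy_v,\qquad \omega_v=m_v-\frac{mn_v}{n},$$

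where $Q$ is a positive definite quadratic form. The integral over $\bar\tau$ is Gaussian, so

$$I_T=\frac{e^{-m^2u^2/2n}}{\sqrt n\,(2\pi)^{(n-1)/2}}\int_{y\ge0}e^{-Q(y)/2}\prod_{v\ne\rm root}y_ve^{-iu\omega_vy_v}\,dy. \tag{16}$$

Write $c_n=\sum_mc_{n,m}(u)e^{im\xi}$, where $|m|\le n$ and $m\equiv n\pmod 2$. For real $u$, eq. (16) gives

$$|c_{n,m}(u)|\le Ce^{-m^2u^2/2n}. \tag{17}$$

Now take $m=1$, so that $n=2r+1$. No $\omega_v$ vanishes, because $0<n_v<n$. For a smooth, rapidly decaying $\Phi$, four integrations by parts give

$$\int_0^\infty y\,\Phi(y)e^{-i\zeta y}dy=\frac{\Phi(0)}{(i\zeta)^2}+\frac{2\Phi'(0)}{(i\zeta)^3}+O(\zeta^{-4}).$$

Apply this in each of the $n-1$ variables. The gradient of $e^{-Q/2}$ vanishes at the origin, and $n-1$ is even. The integral in eq. (16) is therefore

$$\Big(\frac nu\Big)^{2(n-1)}\prod_{v\ne\rm root}(n_v-nm_v)^{-2}\,\big[1+O(u^{-2})\big].$$

Summing over trees, we obtain for $|u|\ge1$

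$$2ic_{n,1}=\frac{e^{-u^2/2n}}{\sqrt n}\Big(\frac{n^2}{2\sqrt{2\pi}\,u^2}\Big)^{n-1}\big[R_n+O(u^{-2})\big], \tag{18}$$

where

$$R_n=\sum_{T:\ m=1}\varpi_T\prod_{v\ne\rm root}(n_v-nm_v)^{-2}.$$

### C. Evaluation of the tree sum

The terms of $R_n$ have both signs, so we must exclude cancellation. We prove that

$$R_{2r+1}=\frac1{64^r(r!)^4}. \tag{19}$$

*A formal equation.* Work with power series in $X,Y$ whose coefficients are rational functions of a parameter $\nu$. Let

$$D=(1-\nu)X\partial_X+(1+\nu)Y\partial_Y,$$

and let $\psi$ now be the series without constant term that solves

$$D^2\psi=Xe^\psi-Ye^{-\psi}. \tag{20}$$

This is a form of Painlevé III. The Gamma functions in its connection formulas [14] suggest eq. (19). Our proof uses Flaschka's Lax pair for the Toda lattice [15].

The same tree expansion solves eq. (20), with a factor $(n_v-\nu m_v)^{-2}$ at every vertex. Coefficients of degree below $n$ are therefore regular at $\nu=n$. The coefficient of $X^{r+1}Y^r$ in $D\psi$ is $R_n/(n-\nu)$ plus a function regular at $\nu=n$.

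*A conserved eigenvalue.* For $j\in\mathbb Z$ define

$$\beta_j=j+(-1)^j\,\frac{\nu-D\psi}2,\qquad \alpha_j=\begin{cases}-\frac12Xe^\psi,&j\text{ even},\\ -\frac12Ye^{-\psi},&j\text{ odd}.\end{cases}$$

Equation (20) gives the Toda equations

$$D\alpha_j=\alpha_j(\beta_{j+1}-\beta_j),\qquad D\beta_j=\alpha_j-\alpha_{j-1}.$$

Equivalently, $D\mathcal L=[\mathcal L,\mathcal B]$, where

$$(\mathcal L\phi)_j=\phi_{j+1}+\beta_j\phi_j+\alpha_{j-1}\phi_{j-1},\qquad (\mathcal B\phi)_j=\alpha_{j-1}\phi_{j-1}.$$

Consider the continued fractions

$$E=\beta_0+U_1+U_{-1},\qquad U_j=\frac{\alpha_{j-1}}{G_j}\ \ (j\ge1),\qquad U_j=\frac{\alpha_j}{G_j}\ \ (j\le-1),$$

where $G_j=E-\beta_j-U_{j+\mathrm{sgn}\,j}$. The constant term of $E$ is $\nu/2$. That of $G_j$ is $-j$ for even $j$ and $\nu-j$ for odd $j$, and is nonzero in both cases. Since the $\alpha_j$ have no constant term, these relations determine $E$ and the $U_j$ degree by degree.

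Set $\phi_0=\ell_0=1$, and

$$\phi_j=U_j\phi_{j-1},\quad \ell_j=\ell_{j-1}/G_j\quad(j\ge1),\qquad\quad \phi_j=\phi_{j+1}/G_j,\quad \ell_j=U_j\ell_{j+1}\quad(j\le-1).$$

Substitution shows that $\mathcal L\phi=E\phi$ and $\ell\mathcal L=E\ell$. The series $\phi_j$ for $j>0$, and $\ell_j$ for $j<0$, begin at degree $|j|$. Thus the pairings below converge degree by degree, and $\ell\cdot\phi=1+\cdots$ is invertible. Differentiating the eigenvalue equation gives

$$(\ell\cdot\phi)\,DE=\ell\cdot[\mathcal L,\mathcal B]\phi=0.$$

The operator $D$ multiplies each nonconstant monomial by a nonzero polynomial in $\nu$. Hence $E=\nu/2$, that is,

$$\tfrac12D\psi=U_1+U_{-1}. \tag{21}$$

*The pole.* Compare the poles at $\nu=n$ of the coefficient of $X^{r+1}Y^r$ in eq. (21). Up to degree $n$, the right-hand side involves only coefficients of $\psi$ of lower degree, and these are regular. The only $G_j$ whose constant term vanishes at $\nu=n$ is $G_n$. It first contributes at degree $n$, through the term

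$$\frac{\alpha_0\alpha_1\cdots\alpha_{n-1}}{G_n\prod_{j=1}^{n-1}G_j^2},$$

with each factor taken at its lowest degree.

The numerator is $-2^{-n}X^{r+1}Y^r$. At $\nu=n$, the constant terms of $G_1,\dots,G_{n-1}$ take each of the absolute values $2,4,\dots,2r$ twice. Their squared product is $16^r(r!)^4$. Equating the poles gives

$$\frac{R_n}{2(n-\nu)}=\frac{-2^{-n}}{(\nu-n)\,16^r(r!)^4},$$

which is eq. (19).

### D. Proof of eq. (8)

We treat the harmonics in eq. (15) separately.

*First harmonic.* For real $u$ we have $c_{n,-1}=\overline{c_{n,1}}$. By eqs. (17)–(19), the terms $m=\pm1$ of order $n$ contribute

$$\kappa_n\Big[\sin\xi+O\Big(\frac1{1+u^2}\Big)\Big],$$

with no error when $n=1$. If $u^2\ge\ln(1/\lambda)\ge b\Lambda$, the errors are $O(\kappa/\Lambda)$. Otherwise $\kappa_1\ge K\lambda^{1/2}$, so for $n\ge3$ we have $\kappa_n=O(K\lambda^2)=O(\lambda^{3/2}\kappa)$. The errors are then again $O(\kappa/\Lambda)$. The omitted terms $\sum_{n>N}\kappa_n$ are $O(\sigma^\mu)$.

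*Higher harmonics.* Let $|m|\ge2$, and let $n'$ be the largest odd integer below $n$. For even $n$ we have $m^2/n\ge4/n>1/(n-1)$. For odd $n$ we have $m^2/n\ge9/n>1/(n-2)$. In both cases the Gaussian in eq. (17) decays strictly faster than that in $\kappa_{n'}$, and absorbs the power of $1+u^2$. These terms are therefore $O(\lambda\kappa_{n'})$.

*Mean value.* We have now proved eq. (8) for $J-\langle J\rangle$, where brackets denote the average over $\xi$. Exactness of $M$ gives $\oint\eta'd\xi'=\oint\eta\,d\xi$ on each circle of constant $\eta$. Inserting eq. (4) yields

$$\langle J\rangle=\big\langle(J-\langle J\rangle)\,\partial_\xi L\big\rangle=O\big(\lambda(\kappa+\sigma^\mu)\big).$$

Since $\lambda=O(1/\Lambda)$, this completes the proof of Theorem 2. ∎
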